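\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\DeclareMathOperator{\erg}{erg}
\DeclareMathOperator{\inv}{inv}
\newcommand{\M}{\mathfrak M}
\newcommand{\T}{\mathfrak T}
\newcommand{\A}{\mathcal A}
\newcommand{\Abar}{\overline{\mathcal A}}
\newcommand{\Mr}{\mathfrak M(\mathfrak T,\rho)}
\newcommand{\Me}{\mathfrak M_{\erg}(\mathfrak T,\rho)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[An Elementary Proof of Ergodic Decomposition]
{An Elementary Proof of the Ergodic Decomposition Theorem for
Inductively Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bufetov's ergodic decomposition theorem for
probability measures with a prescribed Radon--Nikodym cocycle over a Borel
action of an inductively compact group (Theorem \ref{main}). The ergodic
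component of a point is defined by an explicit formula, and no theorem on
disintegration or almost sure convergence is used. Fibrewise continuity of the
cocycle is not needed, so the decomposition extends to all $\sigma$-finite
invariant measures (Corollary \ref{infinite}).
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Outline of the result and of its proof.}

Bufetov \cite[Theorem 1]{Buf} showed that, for a Borel action of an inductively
compact group, a single Borel map provides the ergodic decomposition of all
probability measures with a given Radon--Nikodym cocycle. He assumed the cocycle
to be \emph{fibrewise continuous}, that is, continuous in the group variable.
This paper gives an elementary proof, valid for every Borel cocycle
(Theorem \ref{main}). It has three steps.

First, over a compact group, a measure has the prescribed cocycle if and only if
it is fixed by one averaging operator (Lemma \ref{compact}). Second, the
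\emph{upper limit} of the averages of a function has the same integrals over
invariant sets as the function itself (Lemma \ref{limsup}). The upper limit is
not linear, but it is monotone, and this suffices to define a distribution
function, hence a measure $\pi_x$, at every point $x$. Third, ergodic measures
are the solutions of a countable system of equations
(Proposition \ref{criterion}), and $\pi_x$ almost surely solves this system
(Proposition \ref{components}). We use only Haar measure, Tonelli's theorem,
the limit theorems for the Lebesgue integral, the $\pi$--$\lambda$ theorem, and
the correspondence between measures on an interval and distribution functions.

Decompositions that serve all invariant measures at once go back to Farrell
\cite{Far} and Varadarajan \cite{Var}. Quasi-invariant measures were treated by
Kifer and Pirogov \cite{KP} for the group $\mathbb Z$ and by Greschonig and
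Schmidt \cite{GS} for locally compact groups. The study of inductively compact
groups through averages over their compact subgroups is due to Vershik
\cite{Ver}.

The proof in \cite{Buf} uses the reverse martingale convergence theorem,
Rohlin's theory of measurable partitions and Souslin's theorem. Here
Lemma \ref{limsup} and the formula for $\pi_x$ replace all three. That proof
also passes from a countable dense subgroup to the whole group, by means of
Varadarajan's compact model and fibrewise continuity. Here the ``if'' part of
Lemma \ref{compact} makes this passage unnecessary. Our averaging operators are
those of \cite{Buf}, and the ``only if'' part of Lemma \ref{compact}, which we
reprove, is contained in \cite[Lemma 1]{Buf}.

The closest earlier argument, and the shortest one known to us that can be
adapted to this problem, is the general scheme of F\"ollmer \cite{Fol} and Dynkin
\cite{Dyn}; see also \cite[Section 7.3]{Geo}. From it we take the plan of finding
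one kernel for all measures, the way of checking that its values are ergodic
(including the variance test), and the uniqueness argument. The simplification
lies in the construction of the kernel. In that scheme one identifies the
averages with conditional expectations, applies the martingale convergence
theorem, isolates the set where countably many limits exist, shows that on this
set they come from a measure, and defines the kernel separately elsewhere. These
steps are replaced by formula \eqref{defpi}, which has no exceptional set and
requires no proof that the averages converge.

Two further devices are borrowed. The proof of Lemma \ref{limsup} is the
classical proof of the maximal inequality for reverse martingales, run with the
threshold $\limsup-\varepsilon$ as in the proof of the ergodic theorem by Keane
and Petersen \cite{KeP}. Building a kernel from distribution functions is Doob's
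method for conditional distributions \cite[Chapter I]{Doob}.

\subsection{Actions, cocycles and measures.}

\subsubsection{Borel spaces}
As in \cite{Buf}, a \emph{standard Borel space} is a measurable space $X$
isomorphic to $[0,1]$ with its Borel sets. We write $\chi_A$ for the indicator
of $A$ and $\nu(f)$ for $\int f\,d\nu$. For a measurable space $Y$, the set
$\M(Y)$ of probability measures on $Y$ carries the $\sigma$-algebra generated by
the functions $\nu\mapsto\nu(A)$; so do all other spaces of measures below. By
monotone convergence, $\nu\mapsto\nu(f)$ is then Borel for each Borel $f\ge0$.
An equality $\nu=\int\eta\,d\tilde\nu(\eta)$ means that
$\nu(f)=\int\eta(f)\,d\tilde\nu(\eta)$ for all indicators of Borel sets or,
equivalently, for all Borel $f\ge0$.

\subsubsection{Groups and cocycles}
An \emph{inductively compact} group is the union $G$ of an increasing sequence
of compact metrizable groups $K(n)$. Let $\T=(T_g)_{g\in G}$ be an action of $G$
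on $X$. A \emph{cocycle} over $\T$ is a function
$\rho:G\times X\to(0,\infty)$ such that
\[
\rho(gh,x)=\rho(g,T_hx)\,\rho(h,x)\qquad(g,h\in G,\ x\in X).
\]
We assume that the action and the cocycle are \emph{Borel}: the maps
$(g,x)\mapsto T_gx$ and $\rho$ are jointly measurable on each $K(n)\times X$.
Invariance of a set or a function is always meant pointwise.

\subsubsection{Measures with a given cocycle}
Let $\Mr$ consist of all $\nu\in\M(X)$ such that
$\nu(T_gA)=\int_A\rho(g,x)\,d\nu(x)$ for every $g\in G$ and every Borel set $A$.
With the notation $U_gf(x)=\rho(g,x)f(T_gx)$, this condition for a given $g$
reads
\begin{equation}\label{qi}
\nu(U_gf)=\nu(f)\qquad\text{for all Borel }f\ge0.
\end{equation}
A measure is \emph{ergodic} if each $G$-invariant Borel set is null or has null
complement. The ergodic members of $\Mr$ form the set $\Me$.

\subsection{The decomposition of quasi-invariant probability measures.}

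\begin{theorem}\label{main}
Let $\rho$ be a Borel cocycle over a Borel action $\T$ of an inductively compact
group $G$ on a standard Borel space $X$. Then $\Mr$ and $\Me$ are Borel subsets
of $\M(X)$, and there are a Borel set $\widetilde X\subset X$ and a Borel
surjection $\pi:\widetilde X\to\Me$ with the following properties.
\begin{enumerate}
\item Each $\eta\in\Me$ satisfies $\eta(\pi^{-1}(\eta))=1$.
\item Each $\nu\in\Mr$ satisfies $\nu(\widetilde X)=1$ and, with
$\bar\nu=\pi_*\nu$,
\[
\nu=\int_{\Me}\eta\,d\bar\nu(\eta).
\]
\item The map $\nu\mapsto\bar\nu$ is a Borel isomorphism of $\Mr$ onto
$\M(\Me)$, and $\bar\nu$ is the only $\tilde\nu\in\M(\Me)$ for which
$\nu=\int\eta\,d\tilde\nu(\eta)$.
\item For $\nu_1,\nu_2\in\Mr$,
\[
\nu_1\ll\nu_2\iff\bar\nu_1\ll\bar\nu_2,\qquad
\nu_1\perp\nu_2\iff\bar\nu_1\perp\bar\nu_2.
\]
\end{enumerate}
\end{theorem}

For fibrewise continuous $\rho$, claims (1)--(4) are Theorem 1 of \cite{Buf},
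where (4) is stated for ergodic $\nu_1,\nu_2$.

\subsection{The decomposition of infinite invariant measures.}

For a Borel function $\varphi:X\to(0,\infty)$, let $\M^\infty_{\varphi,1,\inv}$ be
the set of $G$-invariant Borel measures $\nu$ with $\nu(\varphi)=1$, and let
$\M^\infty_{\varphi,1,\erg}$ be the set of its ergodic members. Every nonzero
$\sigma$-finite invariant measure belongs to $\M^\infty_{\varphi,1,\inv}$ for
some $\varphi$.

\begin{corollary}\label{infinite}
For each $\nu\in\M^\infty_{\varphi,1,\inv}$, exactly one probability measure
$\tilde\nu$ on $\M^\infty_{\varphi,1,\erg}$ satisfies
$\nu=\int\eta\,d\tilde\nu(\eta)$.
\end{corollary}

In \cite[Corollary 1]{Buf} this is obtained for $\varphi$ such that
$\varphi(T_gx)$ is continuous in $g$.

\section{Averages over orbits.}

\subsection{A compact group.}

Fix $n$, put $K=K(n)$, and let $dk$ be the Haar probability measure on $K$. It
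is invariant under left translations, right translations and inversion. With the
conventions $1/\infty=0$ and $0\cdot\infty=0$, set
\[
Z(x)=\int_K\rho(k,x)\,dk\in(0,\infty],\qquad w=1/Z.
\]
Integrating the identity $\rho(kh,x)=\rho(k,T_hx)\rho(h,x)$ over $k$, we get
\begin{equation}\label{weight}
w(T_hx)=\rho(h,x)\,w(x)\qquad(h\in K,\ x\in X).
\end{equation}
For Borel $f\ge0$ define
\[
\A_nf(x)=\int_K(wf)(T_kx)\,dk.
\]
This function is Borel and $K$-invariant. By \eqref{weight}, $\A_n1=Zw\le1$.

\begin{lemma}\label{compact}
A measure $\nu\in\M(X)$ satisfies \eqref{qi} for all $g\in K(n)$ if and only if
$\nu(\A_nf)=\nu(f)$ for all Borel $f\ge0$.
\end{lemma}

\begin{proof}
\emph{If.} For $h\in K$, formula \eqref{weight} gives
$w\,U_hf=(wf)\circ T_h$, whence $\A_nU_hf=\A_nf$. Thus
$\nu(U_hf)=\nu(\A_nU_hf)=\nu(\A_nf)=\nu(f)$.

\emph{Only if.} Since $\nu(Z)=\int_K\nu(U_k1)\,dk=1$, we have $Zw=1$ almost
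surely. Apply \eqref{qi} with $g=k^{-1}$ to the function $(wf)\circ T_k$ and
integrate over $k$:
\[
\nu(\A_nf)=\int_K\nu\bigl(\rho(k^{-1},\cdot)\,wf\bigr)\,dk=\nu(Zwf)=\nu(f).
\qedhere
\]
\end{proof}

If $C$ is a $K(n)$-invariant Borel set, then $\A_n(\chi_Cf)=\chi_C\A_nf$. For such
$C$, all Borel $f\ge0$ and all $\nu\in\Mr$, the lemma therefore yields
\begin{equation}\label{local}
\int_C\A_nf\,d\nu=\int_Cf\,d\nu.
\end{equation}

\subsection{An inductively compact group.}

For a Borel function $f:X\to[0,1]$ put
\[
\Abar f(x)=\limsup_{n\to\infty}\A_nf(x)\in[0,1].
\]
This function is Borel. It is $G$-invariant, because $\A_nf$ is $K(m)$-invariant
whenever $n\ge m$.

\begin{lemma}\label{limsup}
If $\nu\in\Mr$ and $C$ is a $G$-invariant Borel set, then
\[
\int_C\Abar f\,d\nu=\int_Cf\,d\nu.
\]
\end{lemma}

\begin{proof}
The inequality $\ge$ follows from \eqref{local} and Fatou's lemma for
$1-\A_nf$. To prove $\le$, fix $\varepsilon>0$. The sets
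\[
E_n=\{x\in C:\ \A_nf(x)>\Abar f(x)-\varepsilon\}
\]
cover $C$, and $E_n$ is $K(n)$-invariant. Fix $N$. For $n\le N$ the set
$D_n=E_n\setminus\bigcup_{n<m\le N}E_m$ is also $K(n)$-invariant, so by
\eqref{local}
\[
\int_{D_n}f\,d\nu=\int_{D_n}\A_nf\,d\nu\ge\int_{D_n}(\Abar f-\varepsilon)\,d\nu.
\]
The sets $D_1,\dots,D_N$ partition $E_1\cup\dots\cup E_N$. Sum over $n\le N$,
let $N\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\section{The ergodic components.}

\subsection{The measure attached to a point.}

From now on identify $X$ with $[0,1]$ and write $\chi_t=\chi_{[0,t]}$. For every
$x$, the function $s\mapsto\Abar\chi_s(x)$ is nondecreasing with values in
$[0,1]$. Its right limits form a nondecreasing right-continuous function on
$[0,1)$. Hence there is a unique $\pi_x\in\M(X)$ with
\begin{equation}\label{defpi}
\pi_x([0,t])=\lim_{s\downarrow t}\ \limsup_{n\to\infty}\ \A_n\chi_s(x)
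\qquad(0\le t<1);
\end{equation}
any remaining mass sits at the point $1$. For $t\in[0,1]$ put
$F_t(x)=\pi_x(\chi_t)$. The functions $F_t$ are Borel and $G$-invariant. By the
$\pi$--$\lambda$ theorem, so is the map $x\mapsto\pi_x$ from $X$ to $\M(X)$.

\begin{proposition}\label{barycentre}
If $\nu\in\Mr$, $C$ is a $G$-invariant Borel set and $f\ge0$ is Borel, then
\begin{equation}\label{bar}
\int_C\pi_x(f)\,d\nu(x)=\int_Cf\,d\nu.
\end{equation}
\end{proposition}

\begin{proof}
Each side is the integral of $f$ against a measure on $[0,1]$ of total mass
$\nu(C)$. These two measures coincide, since for $t<1$ bounded convergence and
Lemma \ref{limsup} give
\[
\int_C\pi_x(\chi_t)\,d\nu(x)=\lim_{s\downarrow t}\int_C\Abar\chi_s\,d\nu
=\lim_{s\downarrow t}\int_C\chi_s\,d\nu=\int_C\chi_t\,d\nu.\qedhere
\]
\end{proof}

\subsection{Equations for ergodic measures.}

\begin{proposition}\label{criterion}
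For $\eta\in\M(X)$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\eta\in\Me$;
\item[(b)] $\eta\in\Mr$, and $\pi_x=\eta$ for $\eta$-almost all $x$;
\item[(c)] for all $n$ and all rational $r\in[0,1]$,
\begin{align}
\eta(\A_n\chi_r)&=\eta(\chi_r),\label{linear}\\
\eta(F_r^2)&=\eta(\chi_r)^2.\label{quadratic}
\end{align}
\end{itemize}
Equations \eqref{linear} alone characterize $\Mr$. In particular, $\Mr$ and
$\Me$ are Borel sets.
\end{proposition}

\begin{proof}
A finite measure on $[0,1]$ is determined by its values on the intervals $[0,r]$
with $r$ rational. So equations \eqref{linear} say that each of the finite
measures $A\mapsto\eta(\A_n\chi_A)$ equals $\eta$. By Lemma \ref{compact}, this
means $\eta\in\Mr$.

We may now assume that $\eta\in\Mr$. Condition (b) says that, for each rational
$r$, the function $F_r$ is $\eta$-almost surely equal to $\eta(\chi_r)$. By
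\eqref{bar}, this number is its mean $\eta(F_r)$. Thus (b) holds exactly when all
these functions are almost surely constant, that is, have zero variance. This is
\eqref{quadratic}, so (b) and (c) are equivalent.

If $\eta$ is ergodic, the invariant functions $F_r$ are almost surely constant,
and (b) follows. Conversely, if (b) holds and $C$ is a $G$-invariant Borel set,
then \eqref{bar} with $f=\chi_C$ gives $\eta(C)^2=\eta(C)$, so $\eta$ is ergodic.
\end{proof}

\begin{proposition}\label{components}
If $\nu\in\Mr$, then $\pi_x\in\Me$ for $\nu$-almost all $x$.
\end{proposition}

\begin{proof}
For any $G$-invariant Borel set $C$, formulas \eqref{bar} and \eqref{local} give
\begin{gather*}
\int_C\pi_x(\A_n\chi_r)\,d\nu=\int_C\A_n\chi_r\,d\nu=\int_C\chi_r\,d\nu
=\int_C\pi_x(\chi_r)\,d\nu,\\
\int_C\pi_x(F_r^2)\,d\nu=\int_CF_r^2\,d\nu=\int_C\pi_x(\chi_r)^2\,d\nu.
\end{gather*}
In each line, the first and last integrands are bounded $G$-invariant Borel
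functions $u$ and $v$ of $x$. Taking $C=\{u>v\}$ and $C=\{u<v\}$ shows that $u=v$
almost surely. Hence $\pi_x$ almost surely satisfies the countably many
equations \eqref{linear} and \eqref{quadratic}.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

\subsubsection{Existence}
Put $\widetilde X=\{x:\pi_x\in\Me\}$, and $\pi(x)=\pi_x$ for $x\in\widetilde X$.
By Proposition \ref{criterion}, the sets $\Mr$, $\Me$ and $\widetilde X$ are
Borel and claim (1) holds; in particular, $\pi$ is surjective. Claim (2) follows
from Proposition \ref{components} and formula \eqref{bar} with $C=X$.

\subsubsection{Uniqueness}
For $\tilde\nu\in\M(\Me)$ set $b(\tilde\nu)=\int\eta\,d\tilde\nu(\eta)$.
Integrating \eqref{qi} shows that $b(\tilde\nu)\in\Mr$. For a Borel set
$B\subset\Me$, claim (1) gives $\eta(\pi^{-1}B)=\chi_B(\eta)$ for all
$\eta\in\Me$, and so $\pi_*b(\tilde\nu)=\tilde\nu$. Together with claim (2), this
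shows that $b$ and $\nu\mapsto\bar\nu$ are mutually inverse. Both maps are Borel,
because
\begin{equation}\label{two}
\bar\nu(B)=\nu(\pi^{-1}B),\qquad \nu(A)=\int\eta(A)\,d\bar\nu(\eta)
\end{equation}
are Borel functions of $\nu$ and of $\bar\nu$, respectively. This proves
claim (3).

\subsubsection{Absolute continuity and singularity}
The first formula in \eqref{two} shows that $\nu_1\ll\nu_2$ implies
$\bar\nu_1\ll\bar\nu_2$, and the second gives the converse. If
$\bar\nu_1(B)=1$ and $\bar\nu_2(B)=0$, then $A=\pi^{-1}B$ satisfies
$\nu_1(A)=1$ and $\nu_2(A)=0$. Conversely, if $\nu_1(A)=1$ and $\nu_2(A)=0$,
then $B=\{\eta:\eta(A)=1\}$ satisfies $\bar\nu_1(B)=1$ and $\bar\nu_2(B)=0$.
This proves claim (4) and the theorem. \qed

\section{Proof of Corollary \ref{infinite}.}

We use the reduction to finite measures from \cite{Buf}. The map
$\nu\mapsto\varphi\nu$ is a bijection from the set of Borel measures with
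$\nu(\varphi)=1$ onto $\M(X)$. This map and its inverse are Borel, preserve null
sets, and commute with integrals of families of measures. For the Borel cocycle
$\rho(g,x)=\varphi(T_gx)/\varphi(x)$ we have
\[
(\varphi\nu)(U_gf)=\nu\bigl((\varphi f)\circ T_g\bigr),
\]
so, by \eqref{qi}, $\nu$ is invariant if and only if $\varphi\nu\in\Mr$. The
bijection therefore carries $\M^\infty_{\varphi,1,\inv}$ onto $\Mr$ and
$\M^\infty_{\varphi,1,\erg}$ onto $\Me$. Claims (2) and (3) of
Theorem \ref{main} now give the result. \qed

\end{document}
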